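\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\real}{\mathbf{R}}
\newcommand{\complex}{\mathbf{C}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Rs}{\mathcal{R}_{*}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Admissibility and shrinkage in Bayesian prediction of the Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanaka and Komaki showed that, for Gaussian states with unknown mean and with the heterodyne
measurement fixed, a Bayesian predictive density operator has smaller average relative entropy
than the plug-in operator.
We compare it with every predictive density operator based on every collective measurement,
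for $d$ modes and any numbers of measured and predicted copies.
We obtain the exact Bayes and minimax risks, and we prove that the heterodyne measurement with
the Lebesgue prior is admissible if and only if $d=1$.
For $d\ge2$ we give explicit priors, including proper ones when $d\ge4$, whose Bayesian
predictive density operators have smaller risk at every parameter value.
We also show that a superharmonic prior can fail to give a minimax prediction, which cannot
happen in the classical Gaussian model.
\end{abstract}

\maketitle

\section{Introduction}

Estimating the mean of a Gaussian state is one of the oldest problems of quantum statistics.
The heterodyne measurement is optimal for unbiased estimation under quadratic
loss~\cite{YuenLax,Holevo}, and also for measure-and-prepare schemes under the trace
norm~\cite{Guta}.
In prediction, one measures some copies, reports a density operator for the other copies,
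and is scored by the relative entropy.

For a fixed measurement on a finite-dimensional system, Tanaka and Komaki~\cite{TK1} proved that
the Bayesian predictive density operator minimizes the average risk.
In Ref.~\cite{TK2} they computed this operator for one-mode Gaussian states under the heterodyne
measurement, and showed that it improves on the maximum likelihood plug-in operator.
Recently Hayashi, Dasgupta and Warsi~\cite{HDW} optimized the measurement as well, and found the
Haar-Bayes and minimax prediction of one copy of a finite-dimensional pure state.
Shrinkage has been applied to the outcomes of given Gaussian measurements under quadratic
loss~\cite{MT,Salmon}.

Much more is known for the classical Gaussian model.
The predictive density based on the Lebesgue prior is minimax~\cite{LB}.
It is admissible in one or two real dimensions~\cite{BGX} and inadmissible in three or
more~\cite{Komaki}, and every superharmonic prior gives a minimax predictive density~\cite{GLX}.
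To our knowledge, the corresponding questions for Gaussian states have been open.
There are two obstacles.
A competitor may use any entangled measurement, and the logarithm of a non-Gaussian mixture of
Gaussian states has no closed form.

The present paper answers these questions.
In Sec.~\ref{sec:all} we show that the procedures of Ref.~\cite{TK2} are Bayes (for Gaussian
priors) and minimax (for the Lebesgue prior) among all measurements and all predictive density
operators.
Our main result is in Sec.~\ref{sec:one}: for one mode, no procedure can improve on the Lebesgue
prior procedure at one parameter value without being worse at another.
In Sec.~\ref{sec:multi} we construct Bayesian predictive density operators that improve on it
everywhere for two or more modes, and we show that the classical theorem on superharmonic priors
fails.
All four theorems hold for every finite sample size.

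\section{Preliminary}

Let $\Hilbert$ be the Fock space of $d$ modes, with coherent vectors $|\alpha\rangle$ and
displacement operators $U_\alpha$, where $\alpha\in\complex^d=\real^{2d}$.
For $t>0$ put
\[
 \phi_t(\alpha):=\frac{e^{-|\alpha|^2/t}}{(\pi t)^{d}},\qquad
 \rho_{\theta,t}:=\int\phi_t(\alpha-\theta)\proj{\alpha}\,\rmd\alpha,\qquad
 \rho_{\theta,0}:=\proj{\theta}.
\]
The model is $\{\rho_{\theta,N}:\theta\in\complex^d\}$ with $N>0$ known.
Reference~\cite{TK2} treats $d=1$.

Fix $n,m\ge1$.
A \textit{procedure} $\delta=(M,\hat\sigma)$ consists of a POVM $M$ on $\Hilbert^{\otimes n}$,
with any outcome space, and a measurable map $\hat\sigma$ from outcomes to states on
$\Hilbert^{\otimes m}$.
Its risk is
\[
 R(\theta,\delta):=\int D\bigl(\rho_{\theta,N}^{\otimes m}\,\|\,\hat\sigma(\omega)\bigr)\,
 \Tr\rho_{\theta,N}^{\otimes n}M(\rmd\omega),
\]
where $D$ is the quantum relative entropy.
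A procedure is \textit{minimax} if it minimizes $\sup_\theta R(\theta,\delta)$.
It is \textit{admissible} if no procedure has a risk that is nowhere larger and somewhere smaller.
For a prior $\pi$, let $\delta_\pi$ be the procedure that performs the heterodyne measurement on
each copy and reports the posterior mean of $\rho_{\theta,N}^{\otimes m}$, that is, the Bayesian
predictive density operator.
We write $\delta_J$ when $\pi$ is the Lebesgue measure.

For a state $\rho$ and a trace class operator $A\ge0$, define the cross entropy
\begin{equation}
 H(\rho,A):=-\Tr\rho\log A
 =\int_0^\infty\Bigl[\Tr\rho(A+s)^{-1}-\frac1{1+s}\Bigr]\rmd s\ \in(-\infty,\infty].
 \label{eq:H}
\end{equation}
It is affine in $\rho$.
It is convex and lower semicontinuous in $A$, so Jensen's inequality applies.
For a state $\sigma$, Klein's inequality reads $H(\rho,\sigma)\ge H(\rho,\rho)=S(\rho)$, and
$D(\rho\|\sigma)=H(\rho,\sigma)-S(\rho)$ when $S(\rho)<\infty$.
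Put
\[
 g(t):=(t+1)\log(t+1)-t\log t,\qquad b_t:=g'(t)=\log(1+1/t).
\]
The state $\rho_{0,t}$ is geometric in the number basis, which gives~\cite{TK2}
\begin{equation}
 H(\rho_{\mu,s},\rho_{\nu,t})=d\log(t+1)+b_t\,(d\,s+|\mu-\nu|^2),\qquad
 S(\rho_{\nu,t})=d\,g(t).
 \label{eq:cross}
\end{equation}

If a random state $\rho$ has conditional mean $\bar\rho_\omega$ given $\omega$, then Tonelli's
theorem and Klein's inequality yield
\begin{equation}
 \Exp\,H(\rho,\hat\sigma(\omega))=\Exp\,H(\bar\rho_\omega,\hat\sigma(\omega))
 \ \ge\ \Exp\,S(\bar\rho_\omega)=\Exp\,H(\rho,\bar\rho_\omega).
 \label{eq:bayes}
\end{equation}
The states of our model have the same finite entropy.
Thus the theorem of Ref.~\cite{TK1} holds for this infinite-dimensional model, as was expected in
Ref.~\cite{TK2}.

Next we reduce the problem to single copies.
Throughout the paper,
\[
 \mu:=\sqrt m\,\theta,\qquad h:=m/n,\qquad v:=h(N+1),\qquad K:=N+v .
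\]
A network of beam splitters maps $\rho_{\theta,N}^{\otimes n}$ to
$\rho_{\sqrt n\theta,N}\otimes\rho_{0,N}^{\otimes(n-1)}$ (see, e.g., Ref.~\cite{Hayashi}), and
similarly for $m$ copies.
On the measured side we absorb the known factor into the POVM.
On the predicted side we trace it out, which does not increase the relative entropy.
Hence every procedure yields one with no larger risk, at every parameter value, for the following
\textit{reduced problem}: measure $\rho_{\mu/\sqrt h,N}$ and predict $\rho_{\mu,N}$.

For $\delta_\pi$ the two risks are equal.
Indeed, the heterodyne outcomes $\alpha_1,\dots,\alpha_n$ enter the posterior only through
$x:=\sqrt m\sum_i\alpha_i/n$, which has density $\phi_v(x-\mu)$.
After the beam splitters, the reported state is $\sigma_\pi(x)\otimes\rho_{0,N}^{\otimes(m-1)}$
with
\[
 \sigma_\pi(x):=\int\rho_{\mu,N}\,\pi(\rmd\mu\,|\,x).
\]
The Lebesgue prior gives $\rho_{x,K}$.
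By (\ref{eq:cross}), $\delta_J$ has the constant risk
\[
 \Rs:=d\,[\,g(K)-g(N)\,].
\]

All proofs below are written for the reduced problem, whose risk we denote by $R(\mu)$.
Expanding the measured state and the predicted state in coherent states, we have
\begin{gather}
 R(\mu)+d\,g(N)=\iint\phi_{hN}(y-\mu)\,\phi_N(\beta-\mu)\,L(y,\beta)\,\rmd y\,\rmd\beta,
 \label{eq:risk}\\
 L(y,\beta):=\int H\bigl(\proj{\beta},\hat\sigma(\omega)\bigr)\,
 \langle y/\sqrt h\,|M(\rmd\omega)|\,y/\sqrt h\rangle\ \ge0. \nonumber
\end{gather}

\section{Prediction of unknown Gaussian state with arbitrary measurement}
\label{sec:all}

\head{Theorem 1.}
Let $\pi(\theta)=\phi_{2\tau^2}(\theta-\theta_0)$ and $\Delta_n^{-2}:=2n/(N+1)+\tau^{-2}$.
The minimum of the average risk over all procedures is
\[
 \min_\delta\int R(\theta,\delta)\,\pi(\theta)\,\rmd\theta=d\,[\,g(N+2m\Delta_n^2)-g(N)\,],
\]
and it is attained by $\delta_\pi$.
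The procedure $\delta_J$ is minimax, and the minimax risk is $\Rs$.
\medskip

We use the minimum output entropy theorem~\cite{GHG}, in the form of Theorem~1(i) of
Ref.~\cite{GHM}: for every gauge-covariant bosonic Gaussian channel $\Phi$ on $d$ modes and every
state $X$,
\begin{equation}
 S(\Phi(X))\ge S(\Phi(\proj{0})). \label{eq:moe}
\end{equation}
The following lemma allows anisotropic noise, which will be needed in Sec.~\ref{sec:one}.

\head{Lemma 1.}
Let $y$ have density $\phi_T(y-\xi)$, and let $\beta=\beta_0+\lambda(y-\xi)+Z$ with $\lambda$ real.
Suppose that $Z$ is independent of $y$, and that its $d$ components are independent centered
Gaussian vectors in $\real^2$ with covariance matrix $\Sigma>0$.
Then every reduced procedure satisfies
\[
 \Exp\,L(y,\beta)\ \ge\ d\,g\Bigl(\frac{\lambda^2hT}{T+h}+2\sqrt{\det\Sigma}\Bigr).
\]

\head{Proof.}
By displacing $M$ and $\hat\sigma$ we may assume $\xi=\beta_0=0$.
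Expansion in the number basis gives
\begin{equation}
 \rho_{0,t}^{1/2}\proj{\gamma}\rho_{0,t}^{1/2}\,\frac{\rmd\gamma}{\pi^d}
 =\phi_t(\alpha)\proj{\alpha}\,\rmd\alpha,\qquad \alpha=\sqrt{\frac{t}{t+1}}\;\gamma .
 \label{eq:sandwich}
\end{equation}
Take $t=T/h$ and $\alpha=y/\sqrt h$.
By the Radon--Nikodym theorem for trace class valued measures,
$\rho_{0,t}^{1/2}M(\rmd\omega)\rho_{0,t}^{1/2}=X_\omega P(\rmd\omega)$ with states $X_\omega$ and
a probability measure $P$.
By (\ref{eq:sandwich}), the conditional density of $\gamma$ given the outcome $\omega$ is
$\langle\gamma|X_\omega|\gamma\rangle/\pi^d$.
Moreover, $\beta=k\gamma+Z$ with $k:=\lambda\sqrt{hT/(T+h)}$.
The conditional mean of $\proj{\beta}$ is therefore $\Phi(X_\omega)$, where
\[
 \Phi(X):=\int\langle\gamma|X|\gamma\rangle\;\Exp\,\proj{k\gamma+Z}\,\frac{\rmd\gamma}{\pi^d}.
\]
By (\ref{eq:bayes}), $\Exp\,L\ge\inf_XS(\Phi(X))$.

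The channel $\Phi$ dilates the Wigner function by $k$ and then convolves it, in each mode, with a
Gaussian of covariance $W=\frac14(k^2+1)I+\Sigma$.
Write $W=\sqrt{\det W}\,GG^{\top}$ with $\det G=1$.
The map $G$ is implemented by a squeezing unitary and commutes with the dilation.
Hence, up to unitaries at the input and the output, $\Phi$ equals the gauge-covariant channel in
which $W$ is replaced by $\sqrt{\det W}\,I$.
That channel maps the vacuum to $\rho_{0,t'}$ with
\[
 t'=\tfrac12(k^2-1)+2\sqrt{\det W}\ \ge\ k^2+2\sqrt{\det\Sigma},
\]
by Minkowski's determinant inequality.
Now apply (\ref{eq:moe}). \done

\head{Proof of Theorem 1.}
Put $t=2m\tau^2$, so that $tv/(t+v)=2m\Delta_n^2$.
When (\ref{eq:risk}) is averaged over the prior, the pair $(y,\beta)$ is as in Lemma~1 with
\[
 T=t+hN,\qquad \lambda=t/T,\qquad \Sigma=\tfrac12\,(N+thN/T)\,I .
\]
The argument of $g$ in the lemma equals $N+tv/(t+v)$, which proves the lower bound.
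For $\delta_\pi$ we have $\sigma_\pi(x)=\rho_{\bar\mu,\,N+tv/(t+v)}$, where the posterior mean
$\bar\mu$ satisfies $\Exp|\mu-\bar\mu|^2=d\,tv/(t+v)$.
By (\ref{eq:cross}) the bound is attained.
Letting $\tau\to\infty$ shows that $\sup_\theta R(\theta,\delta)\ge\Rs$ for every $\delta$. \done

\head{Remark.}
The idea of bounding a measured conditional entropy by a minimum output entropy is due to
Pirandola \textit{et al.}~\cite{Pirandola}, who used it to evaluate the discord of two-mode
Gaussian states.
Lemma~1 adapts their argument.
Hayashi \textit{et al.}~\cite{HDW} use a similar outcome-wise bound in finite dimension.

\section{Prediction of unknown one-mode Gaussian state}
\label{sec:one}

In this section $d=1$.

\head{Theorem 2.}
If a procedure satisfies $R(\theta,\delta)\le\Rs$ for all $\theta\in\complex$, then
$R(\theta,\delta)=\Rs$ for all $\theta$.
Thus $\delta_J$ is admissible among all measurements and all predictive density operators.
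\medskip

Theorem~1 does not suffice here.
As $\tau\to\infty$ it shows only that $\int(\Rs-R)\,\rmd\theta$ is finite.
We need non-Gaussian priors, for which the best measurement is unknown.
Nevertheless, the optimal average risk can be found to second order.

\head{Proposition 1.}
Let $w>0$ be a smooth probability density on $\real^2$ such that the derivatives of $\log w$ of
orders one, two and three are bounded.
Put $\mathcal I(w):=\int|\nabla w|^2/w$ and $w_\epsilon(\xi):=\epsilon^2w(\epsilon\xi)$, and let
$\pi_\epsilon:=w_\epsilon*\phi_{h^2/N}$.
Then, as $\epsilon\to0$,
\begin{equation}
 \inf\int R(\mu)\,\pi_\epsilon(\mu)\,\rmd\mu
 =\Rs-\frac{b_Kv^2}{4}\,\mathcal I(w)\,\epsilon^2+O(\epsilon^3),
 \label{eq:second}
\end{equation}
where the infimum is over all reduced procedures.
\medskip

We shall write the joint law of $(y,\beta)$, up to an error of order $\epsilon^3$, as a mixture of
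Gaussian laws, and apply Lemma~1 to each of them.
Since $L$ is unbounded, the error has to be controlled uniformly in the measurement.
This is the purpose of the next lemma.

\head{Lemma 2.}
Let $\sigma=\int\rho_{\mu,N}P(\rmd\mu)$ for a probability measure $P$, and put
$\ell(\beta):=H(\proj{\beta},\sigma)$ and $p:=2(N+1)b_N$.
Then for all $\beta,\beta'$,
\[
 \ell(\beta')\le p\,\ell(\beta)+2b_N|\beta-\beta'|^2+\log(N+1).
\]

\head{Proof.}
Let $q(\mu)\propto e^{-b_N|\beta'-\mu|^2}$ with $\int q\,\rmd P=1$.
Apply Jensen's inequality to $\sigma=\int(\rho_{\mu,N}/q)\,q\,\rmd P$ and use (\ref{eq:cross}).
This gives
\[
 \ell(\beta')-\log(N+1)\le-\log\int e^{-b_N|\beta'-\mu|^2}\rmd P
 \le2b_N|\beta-\beta'|^2-\log\int e^{-2b_N|\beta-\mu|^2}\rmd P .
\]
Since $p\ge1$, two more applications of Jensen's inequality give
\[
 \int e^{-2b_N|\beta-\mu|^2}\rmd P\ge\Bigl(\int e^{-|\beta-\mu|^2/(N+1)}\rmd P\Bigr)^{p}
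 \ge\langle\beta|\sigma|\beta\rangle^{p}\ge e^{-p\,\ell(\beta)} .
\]
Combining the two displays proves the lemma. \done

\head{Proof of Proposition 1.}
Let $\epsilon\le1$.
All constants, including those in $O(\cdot)$, are independent of $\epsilon$ and of the procedure.
We begin with the lower bound.
By (\ref{eq:bayes}) we may assume that $\hat\sigma(\omega)$ is the Bayesian predictive density
operator for $\pi_\epsilon$ and the given POVM.
Then Lemma~2 gives
\begin{equation}
 L(y,\beta')\le C\,[\,1+L(y,\beta)+|\beta-\beta'|^2\,]. \label{eq:harnack}
\end{equation}
We may also assume that the average risk is at most $\Rs$, since otherwise there is nothing to
prove.

\head{Step 1: a family of Gaussian laws.}
Put $\eta=\beta-y$, $T=h^2/N+hN$ and $V=N+hN$.
Let $\Gamma(y,\eta)$ be the Gaussian density on $\real^4$ with mean $(\xi,\zeta)$ and covariance
matrix
\[
 \frac12\begin{pmatrix}TI&cI\\ cI&VI+2A\end{pmatrix},
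\]
where $-hN\le c\le h$, $|\zeta|\le1$, and $A$ is a real symmetric $2\times2$ matrix.
We have $c^2<TV$ on this interval.
So the covariance is uniformly positive definite when $A$ is restricted to a small fixed ball
around $0$.
Define
\[
 F(\xi,c,\zeta,A):=\iint\Gamma(y,\eta)L(y,y+\eta)\,\rmd y\,\rmd\eta,\qquad
 f(c):=\int w_\epsilon(\xi)F(\xi,c,0,0)\,\rmd\xi .
\]
If $\mu$ has density $\phi_{h^2/N}(\mu-\xi)$ in (\ref{eq:risk}), then $(y,\eta)$ has density
$\Gamma$ with $c=-hN$, $\zeta=0$ and $A=0$.
Since $-hN=h-v$,
\begin{equation}
 \int R\,\pi_\epsilon\,\rmd\mu+g(N)=f(h-v)\le g(K). \label{eq:f}
\end{equation}

\head{Step 2: uniform bounds.}
For $\kappa>0$ let
\[
 \Lambda_\kappa(\xi):=\iint e^{-\kappa(|y-\xi|^2+|\eta|^2)}L(y,y+\eta)\,\rmd y\,\rmd\eta .
\]
Write $\asymp$ for equality up to positive factors bounded in terms of $\kappa$.
The functions $\log w_\epsilon$ are uniformly Lipschitz, so
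$\int w_\epsilon(\xi)e^{-\kappa|y-\xi|^2}\rmd\xi\asymp w_\epsilon(y)$.
Using (\ref{eq:harnack}) in both directions,
$1+\int e^{-\kappa|\eta|^2}L(y,y+\eta)\,\rmd\eta\asymp1+L(y,y)$.
Therefore
\[
 1+\int w_\epsilon\Lambda_\kappa\,\rmd\xi\ \asymp\ 1+\int w_\epsilon(y)L(y,y)\,\rmd y
 \qquad\text{for every }\kappa>0 .
\]
For one sufficiently large $\kappa$ the left side is bounded, by (\ref{eq:f}).
Hence it is bounded for each $\kappa$.

For a sufficiently small fixed $\kappa$, the density $\Gamma$ and its derivatives up to order six
in $(\xi,c,\zeta,A)$ are bounded by $Ce^{-\kappa(|y-\xi|^2+|\eta|^2)}$.
It follows that $F$ and these derivatives of $F$ are bounded by a function $\Lambda(\xi)$ with
\begin{equation}
 \int w_\epsilon\Lambda\,\rmd\xi\le C . \label{eq:dom}
\end{equation}
We also have $|\nabla^jw_\epsilon|\le C\epsilon^jw_\epsilon$ for $j\le3$.
These bounds justify the differentiations and integrations by parts below.

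\head{Step 3: moving the cross covariance from $h-v$ to $h$.}
The Gaussian density satisfies $\partial_c\Gamma=\frac12\nabla_\xi\cdot\nabla_\zeta\Gamma$, and its
derivative in the direction $A$ is $\frac12\tr(A\nabla_\zeta^2\Gamma)$.
The same identities hold for $F$.
Integration by parts in $\xi$ gives
\[
 f^{(j)}(c)=\bigl(-\tfrac12\bigr)^j\int\nabla^jw_\epsilon\cdot\nabla_\zeta^jF\,\rmd\xi
 \qquad(j\le3),
\]
where the dot contracts all indices.
In particular $f'''=O(\epsilon^3)$.
By Taylor's formula at $c=h$,
\begin{equation}
 f(h-v)=\int\Bigl[w_\epsilon F+\frac v2\nabla w_\epsilon\cdot\nabla_\zeta F
 +\frac{v^2}8\tr\bigl(\nabla^2w_\epsilon\,\nabla^2_\zeta F\bigr)\Bigr]\rmd\xi+O(\epsilon^3),
 \label{eq:taylor}
\end{equation}
with $F$ and its derivatives evaluated at $(\xi,h,0,0)$.
Now choose
\[
 \zeta(\xi):=\frac v2\nabla\log w_\epsilon(\xi)=O(\epsilon),\qquad
 A(\xi):=\frac{v^2}4\nabla^2\log w_\epsilon(\xi)=O(\epsilon^2).
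\]
For small $\epsilon$ these lie in the allowed range.
Taylor's formula in $(\zeta,A)$ gives
\[
 F(\xi,h,\zeta,A)=F+\zeta\cdot\nabla_\zeta F
 +\tfrac12\tr\bigl[(\zeta\zeta^{\top}+A)\nabla_\zeta^2F\bigr]+O(\epsilon^3\Lambda(\xi)).
\]
Since $\zeta\zeta^{\top}+A=v^2\nabla^2w_\epsilon/(4w_\epsilon)$, Eqs.~(\ref{eq:dom}) and
(\ref{eq:taylor}) imply
\begin{equation}
 f(h-v)=\int w_\epsilon(\xi)\,F\bigl(\xi,h,\zeta(\xi),A(\xi)\bigr)\,\rmd\xi+O(\epsilon^3).
 \label{eq:mix}
\end{equation}

\head{Step 4: the entropy bound.}
For $c=h$ and fixed $\xi$, the pair $(y,\beta)$ is as in Lemma~1 with $\lambda=1+h/T$ and
$\Sigma=\frac12(V-h^2/T)I+A$.
Since $V+h=K$,
\[
 \frac{\lambda^2hT}{T+h}+2\sqrt{\det\Sigma}
 =\Bigl(h+\frac{h^2}T\Bigr)+\Bigl(V-\frac{h^2}T+\tr A\Bigr)+O(\epsilon^4)
 =K+\tr A+O(\epsilon^4).
\]
Thus $F(\xi,h,\zeta(\xi),A(\xi))\ge g(K)+b_K\tr A(\xi)-C\epsilon^4$.
Integration by parts gives $\int w_\epsilon\tr A\,\rmd\xi=-v^2\epsilon^2\mathcal I(w)/4$.
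With (\ref{eq:f}) and (\ref{eq:mix}), this proves the lower bound in (\ref{eq:second}).

For the upper bound, use the heterodyne measurement and report $\rho_{x+\zeta(x),K}$.
By (\ref{eq:cross}) and Gaussian integration by parts, the risk is
$\Rs+b_K\Exp[\,|\zeta(x)|^2+v\,\mathrm{div}\,\zeta(x)]$.
The function in brackets has Lipschitz constant $O(\epsilon^3)$.
Under the prior, $x$ has density $w_\epsilon*\phi_{v+h^2/N}$, which may therefore be replaced by
$w_\epsilon$.
The expectation is then $(\frac14-\frac12)v^2\epsilon^2\mathcal I(w)+O(\epsilon^3)$. \done

\head{Proof of Theorem 2.}
The reduced risk satisfies $R(\mu)\le R(\theta,\delta)\le\Rs$, so it suffices to prove
$R(\mu)\equiv\Rs$.
For $w$ as in Proposition~1 we have $\epsilon^{-2}\pi_\epsilon(\mu)\to w(0)$ at every $\mu$.
Fatou's lemma and (\ref{eq:second}) give
\begin{equation}
 \int[\Rs-R(\mu)]\,\rmd\mu\le\frac{b_Kv^2}4\,\frac{\mathcal I(w)}{w(0)} . \label{eq:blyth}
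\end{equation}
For $j>1$ take $w\propto u^2$, where
\[
 u(\xi):=\int_1^j\frac{\rmd s}{s+|\xi|^2}=\log\frac{j+|\xi|^2}{1+|\xi|^2}.
\]
The function $u^2$ is integrable.
The integral representation shows that each derivative of $u$ is bounded by a constant times $u$,
so $w$ satisfies the hypotheses.
We have $u(0)=\log j$ and
\[
 \int|\nabla u|^2\rmd\xi=4\pi\int_0^\infty s\Bigl(\frac1{1+s}-\frac1{j+s}\Bigr)^2\rmd s
 \le4\pi\int_0^\infty\Bigl(\frac1{1+s}-\frac1{j+s}\Bigr)\rmd s=4\pi\log j .
\]
Hence $\mathcal I(w)/w(0)\le16\pi/\log j$.
Letting $j\to\infty$ in (\ref{eq:blyth}) gives $R=\Rs$ almost everywhere.

By (\ref{eq:risk}), $R(\mu)+g(N)$ is a Gaussian function of $\mu$ times the Laplace transform of a
positive measure.
This transform is finite everywhere, hence continuous.
Therefore $R=\Rs$ everywhere. \done

\head{Remark.}
The passage from average risks to admissibility is Blyth's method~\cite{Blyth}, which Brown,
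George and Xu~\cite{BGX} applied to classical prediction.
Expansions in terms of the Fisher information of the prior are also classical~\cite{Bickel}.
The new ingredient is that (\ref{eq:second}) holds uniformly over all measurements.

\section{Prediction of unknown multimode Gaussian state}
\label{sec:multi}

Now let $d\ge2$.
By (\ref{eq:cross}), replacing $x$ in $\rho_{x,K}$ by the James--Stein estimator~\cite{JS} already
lowers the risk.
It is less clear whether a Bayesian predictive density operator can do so.
The classical proof~\cite{GLX} factorizes the predictive density and takes logarithms, and this
step is not available for noncommuting operators.
We use truncated versions of Strawderman's priors~\cite{Strawderman},
\begin{equation}
 \pi_{a,r}(\theta):=\int_r^\infty\phi_{s(N+1)/n}(\theta)\,(1+s)^{d-1-a}\,\rmd s\qquad(a,r>0).
 \label{eq:prior}
\end{equation}
They do not depend on $m$, and they have finite mass if and only if $a>d$.

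\head{Theorem 3.}
Let $d\ge2$, $0<a<2d-3$ and $r>5(a+2)/(2d-3-a)$.
Then
\[
 R(\theta,\delta_{\pi_{a,r}})<\Rs\qquad\text{for all }\theta\in\complex^d\text{ and all }m\ge1 .
\]
In particular $\delta_{\pi_{a,r}}$ is minimax and $\delta_J$ is inadmissible.
For $d\ge4$ the prior can be chosen proper.

\head{Proof.}
Put $z=|x|^2/v$, $B=1/(1+s)$ and $B_0=1/(1+r)$.
The posterior density of $B$ is proportional to $B^{a-1}e^{-zB}$ on $(0,B_0)$.
Denoting its averages by $\av{\cdot}$, we have
\[
 \sigma_\pi(x)=\av{\rho_{(1-B)x,\,K_B}},\qquad K_B:=K-vB .
\]
Define $e=e(B)$ by $b_{K_B}=(1+e)\,b_K$.
This function increases with $B$.
Since $t\,b_t$ increases with $t$ and $K_B\ge(1-B)K$,
\begin{equation}
 0\le e\le B/(1-B_0). \label{eq:e}
\end{equation}
We also have
\[
 \log\frac{K_B+1}{K+1}+K(b_{K_B}-b_K)=\int_{K_B}^K(b_{K_B}-b_t)\,\rmd t\le v\,b_KBe .
\]
Convexity of $H$ and (\ref{eq:cross}) now give
\[
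 \frac{R(\mu)-\Rs}{b_K}\le\Exp\Bigl[d\,v\av{Be}+(|x-\mu|^2-d\,v)\av{e}
 -2\,(x-\mu)\cdot x\,\av{B(1+e)}+vz\av{B^2(1+e)}\Bigr],
\]
where the dot is the inner product of $\real^{2d}$.
For a smooth $\varphi(z)$ with bounded derivatives, Stein's identities~\cite{Stein} read
\[
 \Exp[(x-\mu)\cdot x\,\varphi]=v\,\Exp[d\,\varphi+z\varphi'],\qquad
 \Exp[(|x-\mu|^2-d\,v)\varphi]=v\,\Exp[d\,\varphi'+z\varphi''].
\]
For a bounded function $\chi(B)$, the derivatives in $z$ are $\av{\chi}'=-\mathrm{Cov}(\chi,B)$
and $\av{\chi}''=\av{(\chi-\av{\chi})(B-\av{B})^2}$.
Hence $R(\mu)-\Rs\le v\,b_K\Exp[Q_0+Q_1]$, where
\begin{align*}
 Q_0&:=z\av{B^2}-2d\av{B}+2z\,\mathrm{Var}\,B,\\
 Q_1&:=-d\av{Be}-d\,\mathrm{Cov}(e,B)+z\av{e}''+2z\,\mathrm{Cov}(Be,B)+z\av{B^2e}.
\end{align*}

Integration by parts in $B$ gives
\[
 z\av{B^{j+1}}=(a+j)\av{B^j}-\kappa B_0^j\qquad(j=0,1,2),
\]
with a boundary term $\kappa=\kappa(z)>0$ independent of $j$.
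Thus $z\av{B^2}\le(a+1)\av{B}$ and $z\,\mathrm{Var}\,B=\av{B}-\kappa(B_0-\av{B})\le\av{B}$, so that
\[
 Q_0\le-(2d-3-a)\av{B}.
\]
The first two terms of $Q_1$ are nonpositive.
For the others, use (\ref{eq:e}) together with $\av{e}''\le\av{e(B^2+\av{B}^2)}$,
$\mathrm{Cov}(Be,B)\le\av{B^2e}$ and $\av{B}^3\le\av{B^3}$.
This gives
\[
 Q_1\le\frac{5z\av{B^3}}{1-B_0}\le\frac{5(a+2)B_0}{1-B_0}\av{B}=\frac{5(a+2)}r\av{B}.
\]
Altogether,
\[
 R(\mu)\le\Rs-v\,b_K\Bigl(2d-3-a-\frac{5(a+2)}r\Bigr)\Exp\av{B}<\Rs .
\]
Finally, the interval $d<a<2d-3$ is nonempty when $d\ge4$. \done

In the classical Gaussian model, every superharmonic prior with a finite marginal density gives a
minimax predictive density~\cite{GLX}.
The quantum analogue is false for all values of $N$, $n$ and $m$.

\head{Theorem 4.}
Let $d\ge2$.
There is $\epsilon_0>0$, depending on $d,N,n,m$, such that for $0<\epsilon<\epsilon_0$ the
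superharmonic prior $\pi(\theta)=1+\epsilon|\theta|^{2-2d}$ satisfies
\[
 \sup_\theta R(\theta,\delta_\pi)>\Rs .
\]

\head{Proof.}
Let $\psi:=\int_0^\infty\phi_s\,\rmd s$, which is proportional to $|\mu|^{2-2d}$.
After rescaling $\epsilon$, the prior is $1+\epsilon\psi(\mu)$, and
\[
 \sigma_\pi(x)=\frac{\rho_{x,K}+\epsilon X}{1+\epsilon\Tr X},\qquad
 X:=\int\psi(\nu)\,\phi_v(x-\nu)\,\rho_{\nu,N}\,\rmd\nu .
\]
The trace $\Tr X=(\psi*\phi_v)(x)=\int_v^\infty\phi_s(x)\,\rmd s$ is bounded by a constant $C$.
In (\ref{eq:H}) we use $(A+\epsilon X)^{-1}\ge A^{-1}-\epsilon A^{-1}XA^{-1}$ with
$A=\rho_{x,K}+s$.
For the normalization we use $\log(1+t)\ge t-t^2/2$.
Averaging over $x$ and substituting $u=\mu-x$, $u'=\nu-x$, we obtain
\begin{equation}
 R(\mu)-\Rs\ge\epsilon\,\Psi(\mu)-\tfrac12C^2\epsilon^2,\qquad
 \Psi(\mu):=(\psi*\phi_{2v})(\mu)-\int\psi(\mu+\alpha)\,Q(\rmd\alpha).
 \label{eq:first}
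\end{equation}
Here $Q$ is the image under $(u,u')\mapsto u'-u$ of the positive measure with density
\begin{equation}
 \phi_v(u)\phi_v(u')\int_0^\infty
 \Tr\bigl[\rho_{u,N}(\rho_{0,K}+s)^{-1}\rho_{u',N}(\rho_{0,K}+s)^{-1}\bigr]\rmd s .
 \label{eq:J}
\end{equation}
In the Appendix we show that $Q$ has the density
\begin{equation}
 \int_{-\infty}^\infty p(t)\,\phi_{s(t)}(\alpha)\,\rmd t,\qquad
 p(t):=\frac{\pi}{4\cosh^2(\pi t/2)},\qquad
 s(t):=2v\Bigl(1-\lambda\cos\frac{b_Kt}2\Bigr),
 \label{eq:Q}
\end{equation}
where $\lambda:=v/\sqrt{K(K+1)}\in(0,1)$ and $p$ is a probability density.
Consequently
\[
 \Psi(\mu)=\int_{-\infty}^\infty p(t)\int_{2v}^{s(t)}\phi_s(\mu)\,\rmd s\,\rmd t .
\]
The values of $t$ with $s(t)<2v$ contribute at least $-C_1e^{-|\mu|^2/(2v)}$, because
$s(t)\ge2v(1-\lambda)>0$.
All other values contribute nonnegatively.
On the set where $\cos(b_Kt/2)\le-\frac12$ we have $s(t)\ge2v+\lambda v$.
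This set contributes at least $C_2\,e^{-|\mu|^2/(2v+\lambda v/2)}$ with $C_2>0$.
Hence $\Psi(\mu)>0$ when $|\mu|$ is large.
Fix such a $\mu$.
Then the lower bound in (\ref{eq:first}) is positive for $0<\epsilon<2\Psi(\mu)/C^2$. \done

\head{Remark.}
For classical prediction of the density $\phi_N(\cdot-\mu)$, the same calculation gives a single
Gaussian $\phi_{2vN/K}$ in place of (\ref{eq:Q}).
It is narrower than $\phi_{2v}$, so $\Psi<0$ everywhere.
The oscillation of $s(t)$ above $2v$ arises because $X$ does not commute with $\rho_{x,K}$.

\section{Concluding remarks}

Theorems 1--3 show that, among all measurements and all predictive density operators, $\delta_J$ is
always minimax and is admissible exactly for one mode.
This agrees with the classical boundary of two real dimensions.
Theorem~4 shows that the classical rule for choosing a better prior does not carry over.

The conditions of Theorem~3 are sufficient, and we do not claim that they are sharp.
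They do not cover Stein's prior $|\theta|^{2-2d}$ itself, or proper priors for $d=3$.
Nor have we shown that the improved procedures are admissible, since a non-Gaussian prior may
favor another measurement.
The case of unknown $N$ is not treated here.

\appendix

\section{Calculation of the formula (\ref{eq:Q})}

Write $\sigma=\rho_{0,K}$, with eigenvalues $\sigma_j$ in the number basis.
For $k\in\complex^d$ put $\chi_k(u):=\exp\sum_{i=1}^d(\bar k_iu_i-k_i\bar u_i)$, so that
$\int\chi_k\phi_s=e^{-s|k|^2}$.
It suffices to show that
\[
 \hat Q(k):=\int\chi_k\,\rmd Q=\int p(t)\,e^{-s(t)|k|^2}\rmd t .
\]

Let $Y:=\int\phi_v(u)\chi_k(u)\rho_{u,N}\,\rmd u$.
For $k=0$ we have $Y=\sigma$, so Tonelli's theorem shows that (\ref{eq:J}) has total mass one.
Fubini's theorem then gives, for every $k$,
\begin{equation}
 \hat Q(k)=\int_0^\infty\Tr\bigl[Y^*(\sigma+s)^{-1}Y(\sigma+s)^{-1}\bigr]\rmd s
 =\sum_{j,l}|\langle j|Y|l\rangle|^2\,\frac{\log\sigma_j-\log\sigma_l}{\sigma_j-\sigma_l},
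 \label{eq:Qhat}
\end{equation}
where the quotient is $1/\sigma_j$ if $\sigma_j=\sigma_l$.

Expanding $\rho_{u,N}$ in coherent states and integrating over $u$,
\[
 Y=e^{-vN|k|^2/K}\int\phi_K(\beta)\,\chi_{vk/K}(\beta)\proj{\beta}\,\rmd\beta .
\]
Use (\ref{eq:sandwich}) with $t=K$ and the antinormal ordering identity
$\int\chi_k(\gamma)\proj{\gamma}\,\rmd\gamma/\pi^d=e^{-|k|^2/2}U_{-k}$.
We find
\[
 Y=e^{-(vN/K+\lambda^2/2)|k|^2}\,\sigma^{1/2}U\sigma^{1/2},\qquad U:=U_{-\lambda k}.
\]
Next, the Fourier transform $\int p(t)e^{\mathrm{i}ts}\rmd t=s/\sinh s$ gives the identity
\[
 \sigma_j\sigma_l\,\frac{\log\sigma_j-\log\sigma_l}{\sigma_j-\sigma_l}
 =\int p(t)\,\sigma_j^{(1+\mathrm{i}t)/2}\sigma_l^{(1-\mathrm{i}t)/2}\,\rmd t ,
\]
which was used by Sutter, Berta and Tomamichel~\cite{SBT} to represent the derivative of the
logarithm.
Thus (\ref{eq:Qhat}) becomes
\begin{equation}
 \hat Q(k)=e^{-(2vN/K+\lambda^2)|k|^2}\int p(t)\,
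 \Tr\bigl[\sigma^{(1+\mathrm{i}t)/2}U\sigma^{(1-\mathrm{i}t)/2}U^*\bigr]\rmd t .
 \label{eq:Qhat2}
\end{equation}

It remains to evaluate the trace.
Put $q=K/(K+1)=e^{-b_K}$.
For real $0<z<1$ we have $\sigma^z=[(1-q)^z/(1-q^z)]^d\,\rho_{0,\,q^z/(1-q^z)}$.
The overlap formula $\Tr\rho_{0,s}\rho_{\alpha,s'}=\pi^d\phi_{s+s'+1}(\alpha)$ yields
\[
 \Tr\bigl[\sigma^zU\sigma^{1-z}U^*\bigr]
 =\exp\bigl[-\lambda^2|k|^2(K+1)(1-q^z)(1-q^{1-z})\bigr].
\]
Both sides are analytic in the strip $0<\mathrm{Re}\,z<1$, so the equality holds there.
At $z=(1+\mathrm{i}t)/2$,
\[
 (K+1)(1-q^z)(1-q^{1-z})=2K+1-2\sqrt{K(K+1)}\,\cos\frac{b_Kt}2 .
\]
The total coefficient of $-|k|^2$ in (\ref{eq:Qhat2}) is therefore
\[
 \frac{2vN}K+2\lambda^2(K+1)-2\lambda^2\sqrt{K(K+1)}\,\cos\frac{b_Kt}2
 =2v-2v\lambda\cos\frac{b_Kt}2=s(t),
\]
which proves (\ref{eq:Q}).

\end{document}
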